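\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{frontmatter}

\title{Sharp propagation of chaos for collapsed branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many uniformly sampled in-components of a collapsed branching process on $n$ vertices can be coupled with independent copies of their limit. Suppose that the out-degree $D$ is not identically one and that $E[D^2\log D]<\infty$. For affine and for subadditive attachment functions, the best coupling of $m$ in-components fails with probability $(1+o(1))(1-\exp(-cmn^{-\eta}))$, uniformly in $m\ge1$, with explicit $c$ and $\eta<1/2$. For an arbitrary sublinear attachment function we give a necessary and sufficient condition on $m$ for the coupling to succeed. It involves the complex roots of the Malthusian equation, which can push the threshold far below $n^\eta$. These results strengthen the coupling theorem of Banerjee, Deka and Olvera-Cravioto for fixed $m$. We also correct that theorem for non-constant out-degrees: the marks in the limit must be size-biased, and the coupling then exists exactly under an integral condition on $D$.
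\end{abstract}

\end{frontmatter}

\section{Introduction}

A collapsed branching process (CBP) is a directed multigraph made from a growing random tree. Nodes join the tree one at a time, and each picks its parent with probability proportional to a function $f$ of the parent's degree. Consecutive nodes are then merged into vertices, in blocks whose sizes are independent copies of a random variable $D$. Affine $f$ gives preferential attachment graphs, and constant $f$ gives uniform attachment graphs. The model was introduced for constant $D$ by Garavaglia and van der Hofstad \cite{GH}, and was extended to random $D$ by Banerjee, Deka and Olvera-Cravioto \cite{BDO}.

The main theorem of \cite{BDO} is a strong coupling in the sense of \cite{OC}. It states that, for fixed $m$, the entire in-components of $m$ uniform vertices agree with $m$ independent, randomly stopped branching processes, with probability tending to one as the number $n$ of vertices grows. It gives no rate and does not allow $m$ to grow. Let $\Delta(n,m)$ be the smallest failure probability of such a coupling. We ask how large $\Delta(n,m)$ is, and for which $m=m_n$ it tends to zero.

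Local limits of attachment trees with general $f$ were obtained in \cite{RTV} from the theory of Nerman \cite{Ner}. Affine graphs were treated in \cite{BBCS}, and with random out-degrees in \cite{GHHR}, where the out-degrees in the limit were found to be size-biased. For affine trees with bounded additive fitness, Lo \cite{Lo} bounded the total variation error for neighborhoods of fixed radius by a negative power of $\log\log n$. In-components of uniform attachment graphs are studied, as sets of ancestors, in \cite{Bur}. We know of no earlier rate, or threshold in $m$, for the coupling of entire in-components of a CBP.

Our main contribution is Theorem~\ref{T.Rate}. Under a moment condition on $D$, and for a class of functions that contains all affine and all subadditive $f$, it gives
\[
\Delta(n,m)\sim 1-\exp(-c\,m\,n^{-\eta})\qquad\text{uniformly in } m\ge1 .
\]
The right side is asymptotically the probability that some sampled in-component is not a tree. It is natural to expect that this is the only obstruction for every $f$, but that is false even for bounded increasing $f$. Theorem~\ref{T.Threshold} gives the exact range of $m$ for all sublinear $f$. It shows that slow oscillations in the age profile of the graph form a second obstruction, and that there is no third one.

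The limit stated in \cite{BDO} has to be amended when $D$ is not constant (Remark~\ref{R.Bias}). Theorem~\ref{T.Fixed} does this under exactly the hypotheses of \cite{BDO}, and finds the limit of $\Delta(n,m)$ for fixed $m$, which need not be zero. Three cases are covered by Theorem~\ref{T.Fixed} only, and their rates are not determined here: $D\equiv1$, where nothing is collapsed; $E[D^2\log D]=\infty$; and non-affine $f$ for which $\limsup f(k)/k$ exceeds half the Malthusian rate.

The proofs compare likelihoods, using the Hellinger process method of \cite{KLS} (see \cite[Section V.4]{JS}). Giving the vertices independent uniform arrival times makes this comparison accurate for components of size $\sqrt n$, which is where cycles appear. The age profile is handled by an expansion over the roots of the Malthusian equation, an idea that we take from \cite{IKM}.

Section~\ref{S.Model} defines the model and Section~\ref{S.Main} states the theorems. Section~\ref{S.Examples} applies them to specific attachment functions. All proofs are in Section~\ref{S.Proofs}.

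\section{The collapsed branching process}\label{S.Model}

Let $f:\mathbb N\to(0,\infty)$. Let $\xi_f$ be the pure birth process that starts at $0$ and jumps from $k$ to $k+1$ at rate $f(k+1)$. Consider the continuous time branching process (CTBP) started from one node, in which each node reproduces according to an independent copy of $\xi_f$. Number the nodes in order of birth, and let $\sigma_k$ be the birth time of node $k$. The \emph{degree} of a node $u$ is one plus its number of children, and its \emph{weight} is $f_u=f(\deg u)$. Let $W_k$ be the total weight at time $\sigma_k$, so that node $k+1$ attaches to $u$ with probability $f_u/W_k$.

Let $D$ take values in $\mathbb N$, with $h(d)=P(D=d)$ and $\mu=E[D]$. Let $D_1^+,D_2^+,\dots$ be i.i.d.\ copies of $D$, independent of the CTBP, with partial sums $S_j$. The multigraph $G(V_n,E_n)$ is obtained from the tree on the first $S_n$ nodes by merging nodes $S_{j-1}+1,\dots,S_j$ into vertex $j$. Edges point from child to parent, and vertex $j$ has mark $D_j^+$.

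The \emph{in-component} $\cG_i^{(n)}$ is the subgraph induced by the vertices that have a directed path to $i$. It is rooted at $i$, and is considered up to isomorphisms that preserve the root, the marks and the edge multiplicities. A graph with a loop or a multiple edge is not a tree.

\section{Coupling with a size-biased continuous time branching process}\label{S.Main}

The Laplace transform of the mean reproduction measure is
\[
\hat\rho(z)=E\int_0^\infty e^{-zt}\,\xi_f(dt)=\sum_{k\ge1}\prod_{i=1}^k\frac{f(i)}{z+f(i)} .
\]
The following restates \cite[Assumption 1]{BDO}.

\begin{assumption}\label{A.1}
We have $\mu<\infty$, and $f_*\le f(k)\le C_fk$ for some positive constants $f_*,C_f$. There is $\lambda>0$ with $\hat\rho(\lambda)=1$, and $\hat\rho(\theta)<\infty$ for some $\theta\in(0,\lambda)$.
\end{assumption}

Let $D^*$ have the size-biased law $h^*(d)=dh(d)/\mu$. Define a marked branching process $\cT^*(t)$ as follows. The root has a mark with law $h$, and all other vertices have independent marks with law $h^*$. A vertex with mark $d$ consists of $d$ nodes, each of which produces child vertices according to an independent copy of $\xi_f$. Let $\pi$ be the law of the marked tree $\cT^*(\chi)$, where $\chi$ is an independent exponential variable with rate $\lambda$. For independent uniform vertices $I_1,\dots,I_m$, put
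\[
\Delta(n,m)=d_{\rm TV}\Big({\rm Law}\big(\cG^{(n)}_{I_1},\dots,\cG^{(n)}_{I_m}\big),\ \pi^{\otimes m}\Big).
\]
This is the minimal failure probability over all couplings. It is nondecreasing in $m$.

\begin{theorem}\label{T.Fixed}
Under Assumption~\ref{A.1}, for every fixed $m$,
\[
\lim_{n\to\infty}\Delta(n,m)=1-P(|\cT^*(\chi)|<\infty)^m .
\]
The limit is zero if and only if $\int_0^1(1-E[s^{D^*}])^{-1}\,ds=\infty$.
\end{theorem}

The integral diverges if $E[D^2]<\infty$. It converges if $P(D>x)\ge x^{-p}$ for some $p<2$ and all large $x$.

\begin{remark}\label{R.Bias}
For constant $D$, Theorem~\ref{T.Fixed} is \cite[Theorem 1]{BDO}. For non-constant $D$, that theorem gives every mark the law $h$, and it cannot hold in this form. Indeed, the mean number of edges that $I_1$ receives from vertices with mark $d$ is at most $dh(d)$. In the tree with unbiased marks this mean is $\mu\hat\rho(\lambda)h(d)=\mu h(d)$. Fatou's lemma would then force $d\ge\mu$ whenever $h(d)>0$. The correction does not affect the limiting in-degree distribution.
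\end{remark}

For the quantitative results, write $\bar f=\limsup_k f(k)/k$.

\begin{assumption}\label{A.2}
We have $P(D\ge2)>0$ and $E[D^2\log D]<\infty$. Either $\bar f\le\lambda/2$ or $f$ is affine.
\end{assumption}

Let $\nu=E[D^*]>1$, define $\alpha>\lambda$ by $\nu\hat\rho(\alpha)=1$, and put
\[
\eta=\frac{\lambda}{2\alpha}\in(0,1/2).
\]
The total weight of the nodes of $\cT^*(t)$, multiplied by $e^{-\alpha t}$, has a positive integrable limit $\cW$ (Lemma~\ref{L.Growth}). Set
\[
c_1=\frac{\nu-1}{2\mu\lambda(2\alpha-\lambda)},\qquad c=\Gamma(1-\eta)\,c_1^{\eta}\,E[\cW^{2\eta}].
\]
Finally, consider the roots $z\ne\lambda$ of $\hat\rho(z)=1$ with $\re z>\lambda/2$. Let $\beta<\lambda$ be their largest real part, and let $r$ be the largest multiplicity of a root with real part $\beta$. If there is no such root, or if $f$ is affine, set $\beta=\lambda/2$ and $r=1$.

\begin{theorem}\label{T.Rate}
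Suppose that Assumptions~\ref{A.1} and~\ref{A.2} hold and that $\beta<(3-2\eta)\lambda/4$, as is the case when $\beta=\lambda/2$. Then
\[
\lim_{n\to\infty}\ \sup_{m\ge1}\left|\frac{\Delta(n,m)}{1-\exp(-c\,m\,n^{-\eta})}-1\right|=0 .
\]
\end{theorem}

\begin{theorem}\label{T.Threshold}
Under Assumptions~\ref{A.1} and~\ref{A.2}, $\Delta(n,m_n)\to0$ if and only if
\[
m_n=o\left(\min\left\{n^{\eta},\ \frac{n^{2-2\beta/\lambda}}{(\log n)^{2r-2}}\right\}\right).
\]
\end{theorem}

\section{Applications to specific attachment functions}\label{S.Examples}

\begin{proposition}\label{P.Examples}
Let $D$ be as in Assumption~\ref{A.2}, and let $\inf f>0$.
\begin{enumerate}
\item {\rm\bf Subadditive attachment.} If $f(j+k)\le f(j)+f(k)$ for all $j,k$, then both assumptions hold and $\beta=\lambda/2$. In particular, Theorem~\ref{T.Rate} applies to $f(k)=k^p$ for $0\le p\le1$.
\item {\rm\bf Preferential attachment.} If $f(k)=k+\delta$ with $\delta>-1$, then Theorem~\ref{T.Rate} applies with $\eta=(2+\delta)/(2+2\nu(1+\delta))$.
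\item {\rm\bf Uniform attachment.} If $f\equiv1$, then $\eta=1/(2\nu)$. If also $D\equiv d$, then
\[
c=\Gamma\Big(1-\frac1{2d}\Big)\Gamma\Big(1+\frac1d\Big)\Big(\frac{d(d-1)}{4d-2}\Big)^{1/(2d)} .
\]
\item {\rm\bf Sublinear attachment.} If $f(k)=o(k)$, then Theorem~\ref{T.Threshold} applies. For example, let $D\equiv2$, $f(k)=1$ for $k\le11$, and $f(k)=B$ for $k\ge12$. As $B\to\infty$,
\[
\eta\to2^{-13/12}\approx0.47,\qquad 2-2\beta/\lambda\to2-\sqrt3\approx0.27 .
\]
Thus for large $B$ the coupling fails at sample sizes for which all the sampled in-components are still trees with high probability.
\end{enumerate}
\end{proposition}

\section{Proofs}\label{S.Proofs}

The constants $C$ and $c_0$ are positive, do not depend on $n$ or $m$, and may change from line to line. We often use the following observation. A set of $y$ nodes that contains the children of all its members has total degree at most $2y$, so its weight lies between $f_*y$ and $2C_fy$. In particular, $f_*k\le W_k\le2C_fk$.

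We use three results of Nerman \cite[Theorems 5.4 and 6.3, Proposition 1.1]{Ner}. Consider a non-lattice general branching process that survives a.s., with reproduction process $\xi$ and Malthusian rate $\lambda_0$. Suppose that, for some $\theta<\lambda_0$, we have $E\int e^{-\theta t}\xi(dt)<\infty$. Count the population with nonzero, nonnegative c\`adl\`ag characteristics $\varphi$ such that $E\sup_te^{-\theta t}\varphi(t)<\infty$. Then:
\begin{itemize}
\item the ratio of two counts converges a.s.\ to the ratio of the integrals $\int e^{-\lambda_0t}E\varphi(t)\,dt$;
\item each count, multiplied by $e^{-\lambda_0t}$, has a finite a.s.\ limit;
\item this limit is a.s.\ positive if $\int e^{-\lambda_0t}\xi(dt)$ has a finite $x\log^+x$ moment.
\end{itemize}
Since $e^{-\theta t}\xi_f(t)\le\int e^{-\theta s}\xi_f(ds)$, this applies to $\varphi=f(1+\xi_f)$ and $\varphi=1$. Hence, under Assumption~\ref{A.1},
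\begin{equation}\label{E.LLN}
W_k/k\to\lambda\qquad\text{a.s.}
\end{equation}

\subsection{Coupling construction}\label{SS.Construction}

\paragraph{Arrival times}
Let $(U_i,D_i)_{i\le n}$ be independent pairs, independent of the CTBP, where $U_i$ is uniform on $(0,1)$ and $D_i$ is an independent copy of $D$. Let vertex $j$ be the pair with the $j$th smallest $U_i$. It arrives at time $U_i$ and has mark $D_i$. The pairs with $i\le m$ are called \emph{roots}. They form a uniform sample without replacement, independent of the graph. Using them in place of $I_1,\dots,I_m$ costs at most $m^2/n$ in total variation. Put
\[
k(x)=\sum_{i\le n}D_i1(U_i<x),\qquad g(x)=\frac{\#\{i>m:U_i\ge x\}}{n(1-x)} .
\]
There are $k(x)$ nodes just before time $x$, and non-root vertices arrive with intensity $ng(x)$.

\paragraph{Parameters}
The construction depends on a starting time $x_0\in(0,1)$, a cap $M$ and an integer $L\ge1$. Put $k_0=\lfloor nx_0/2\rfloor$ and $x_1=1-(\log n)^2/n$. It also depends on an event $\Omega$ and a \emph{predictor} $\hat W$, both determined by the CTBP up to time $\sigma_{k_0}$. A predictor is a $2\lambda$-Lipschitz function on $[k_0,\infty)$ such that
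\begin{equation}\label{E.Predictor}
|\lambda k/\hat W(k)-1|\le(\log n)^{-2}.
\end{equation}
Except for Theorem~\ref{T.Threshold}, we use the \emph{standard choice}, in which $\Omega$ is the sure event and $\hat W(k)=\lambda k$. Let $v(x)=\hat W(\mu nx)$ for $x>x_0$, let $v(x)=\lambda\mu nx$ for $x\le x_0$, and let $\phi(x)=\mu n/v(x)$.

For $x\ge x_0$, let $\cH_x$ be generated by the roots, the pairs that have arrived by time $x$, and the CTBP up to time $\sigma_{k(x+)\vee k_0}$.

\paragraph{The real record}
Let $\cA(x)$ be the set of nodes in the in-components of the roots just before time $x$, and let $y(x)=|\cA(x)|$. Name these nodes by their order of entry. Whenever a non-root vertex arrives with an edge into $\cA(x)$, we record the time and one of the following types, where $d$ is the mark of the vertex.
\begin{itemize}
\item A \emph{single birth} $(u,d)$: it has no loop, and exactly one edge into $\cA(x)$, which goes to $u$.
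\item A \emph{double birth} $(u,u',d)$: it has no loop, $d\le L$, and it has exactly two edges into $\cA(x)$, the first to $u$ and the second to $u'$.
\item The type $\dagger$, in all other cases.
\end{itemize}
The record \emph{overflows} at time $x_0$ if $\min_{i\le m}U_i\le x_0$, and otherwise at the first $x$ with $y(x+)>Mx$. It ends at overflow, at the first $\dagger$, or at time $1$. Put $X_x=y(x)/x$. Let $X\le M$ be the supremum of $X_x$ from $x_0$ to the end, computed from the roots and the record, with $X=0$ if the record ends at $x_0$.

Let $\tau$ be the first time up to the end of the record at which one of the following occurs: $k(x)<nx/2$; or $x\le x_1$ and $g(x)>2$; or a root arrives with a loop or an edge into $\cA(x)$. Set $\tau=1$ if there is no such time, and $\tau=x_0$ off $\Omega$. Nothing is recorded after $\tau$. If $\tau=1$ and there is neither overflow nor $\dagger$, then the roots and the record determine all $m$ in-components.

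Suppose that a vertex with mark $d$ arrives while $k=k(x)\ge nx/2$. Given the past, each of its nodes attaches to $\cA(x)$ with probability at most $Cy/k$, and creates a loop with probability at most $Cd/k$. So, from any stage of its arrival, the probability that one of its remaining nodes does either is at most $Cq_d$, where
\[
q_d=1\wedge\Big(\frac{dX_x}{n}+\frac{d^2}{nx}\Big).
\]
The process $g(x+)$ is a martingale, and $\#\{i:U_i<x\}/x$ is a reverse martingale. Doob's inequality and the Chernoff bound therefore give
\begin{equation}\label{E.Tau}
P(\tau<1)\le P(\Omega^c)+e^{-c_0nx_0}+e^{-c_0(\log n)^2}+Cm\,E\Big[1\wedge\Big(\frac{D_1M}{n}+\frac{D_1^2}{n(U_1\vee x_0)}\Big)\Big].
\end{equation}

\paragraph{The ideal record}
The \emph{ideal graph} has the same roots and the same predictor. It grows by single and double births with intensities
\[
b_x(u,d)=nh(d)\frac{df_u}{v(x)}=h^*(d)f_u\phi(x),\qquad
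b_x(u,u',d)=nh(d)\binom d2\frac{f_uf^u_{u'}}{v(x)^2}\quad(d\le L).
\]
Here $f^u_{u'}$ is the weight of $u'$ after the degree of $u$ has been raised by one. We set $b_x(\dagger)=0$. The ideal record ends by the same rule as the real one. After overflow, the ideal graph continues with single births only.

If all double births are suppressed, we obtain the \emph{pure forest}. Given $\hat W$, it consists of $m$ independent copies of $\cT^*$, the $i$th being run for time $\int_{U_i}^1\phi$. With the standard choice this time is $-\lambda^{-1}\log U_i$, so the pure forest has law $\pi^{\otimes m}$.

\subsection{Proof of Theorem~\ref{T.Fixed}}

Let $a_x(e)$ be the $\cH$-intensity of type $e$ in the real record. In the next two lemmas, both $a$ and $b$ are evaluated along the real record and vanish after its end. Let $\delta_n$ be the minimal probability, over couplings with common roots and predictor, that $\tau<1$ or the two records differ. The first lemma is a variant of the Hellinger process bounds of \cite{KLS}.

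\begin{lemma}\label{L.Compare}
Suppose that $|a_x(e)-b_x(e)|\le p_x(e)+b_x(e)s_x(e)$ on $(x_0,\tau]$, with $p,s\ge0$ predictable. Put $\mathsf A=\int_{x_0}^\tau\sum_ep\,dx$ and $\mathsf H=\int_{x_0}^\tau\sum_ebs^2\,dx$. Then
\[
\delta_n\le2P(\tau<1)+CE[\mathsf A+\sqrt{\mathsf H}\,].
\]
\end{lemma}

\begin{proof}
Let $\Lambda_x=\exp(\int_{x_0}^x\sum_e(a-b))\prod(b/a)$, where the product is over the events recorded by time $x$. Fix a set $\mathcal B$ of records, which may depend on the roots and the predictor. Let $\psi_x$ be the probability that the record lies in $\mathcal B$ if it is continued from time $x$ with the ideal intensities, whose sum is bounded. Let $\psi_x^e$ be this probability after an event of type $e$ is added at $x$.

Between events, $d\psi=-\sum_eb(\psi^e-\psi)\,dx$. By the product rule, $\Lambda\psi$ has drift $-\Lambda\sum_{e:a(e)=0}b\psi^e\le0$. It is therefore a nonnegative supermartingale, and $E[\Lambda_\tau\psi_\tau]\le P_{\rm ideal}(\mathcal B)$. Since $\psi_1=1_{\mathcal B}$,
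\[
P(\mathcal B)-P_{\rm ideal}(\mathcal B)\le P(\tau<1)+E(1-\Lambda_\tau)^+ .
\]

Let $N(dx,e)$ be the counting measure of the record. Then $Y=\sqrt\Lambda$ satisfies
\[
dY=Y_-\sum_e\Big[(\sqrt{b/a}-1)\big(N(dx,e)-a\,dx\big)-\tfrac12(\sqrt a-\sqrt b)^2dx\Big].
\]
Let $T$ be the minimum of $\tau$, the first time that $Y>2$, and the first time that $\int_{x_0}^x\sum_ebs^2$ reaches $1$. Then
\[
(1-\Lambda_\tau)^+\le2\sup_{x\le T}|Y_x-1|+1(\mathsf H\ge1).
\]
Where $p\ge bs$, both $a|\sqrt{b/a}-1|$ and $(\sqrt a-\sqrt b)^2$ are at most $|a-b|\le2p$. These terms contribute at most $CE\mathsf A$ to the expected variation of $Y$ up to $T$. Elsewhere $(\sqrt a-\sqrt b)^2\le4bs^2$. Those terms contribute a drift, and a martingale whose predictable variation is, like the drift, at most $C(\mathsf H\wedge1)$. The expected supremum of a martingale started at zero is at most three times the expected square root of its predictable variation. The lemma follows.
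\end{proof}

Write $E_x$ and $P_x$ for conditioning on $\cH_{x-}$. For $l\ge0$, put
\[
e_l=\frac{v(x)}{W_{k(x)+l}}-1,\qquad
\varepsilon_d^2=\frac1d\sum_{l<d}E_x[e_l^2],\qquad
\varepsilon^2=\sum_dh^*(d)\varepsilon_d^2=\frac1\mu\sum_{l\ge0}P(D>l)E_x[e_l^2].
\]
These quantities are bounded on $(x_0,\tau]$.

\begin{lemma}\label{L.Step}
For $x_0<x\le\tau$ we have $\sum_ea_x(e)\le Cg(x)X_x$. If also $x\le x_1$, then
\begin{align}
|a_x(u,d)-b_x(u,d)|&\le Cb_x(u,d)\big(|g-1|+\varepsilon_d+q_d\big),\label{E.Single}\\
a_x(\dagger)&\le CX_x\sum_dh^*(d)\Big[\Big(1\wedge\frac{d^2}{nx}\Big)+\Big(1\wedge\frac{dX_x}{n}\Big)\big(1(d>L)+q_L\big)\Big].\label{E.Dagger}
\end{align}
If, in addition, $E[D^2]<\infty$, then
\begin{equation}\label{E.Double}
\sum_{u,u',d}|a_x(u,u',d)-b_x(u,u',d)|\le\frac{CX_x^2}{n}\Big(|g-1|+q_L+\frac1L\Big)+CL^2X_x\varepsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
Vertices with mark $d$ arrive at rate $ngh(d)$, and consist of the nodes $k+1,\dots,k+d$. Such a vertex has an edge into $\cA$ with probability at most $Cdy/k$, and $ny/k\le2X_x$. This gives the first claim.

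Fix $l<d$. Let $F_u$ be the event that node $k+l+1$ attaches to $u$, while the earlier nodes of the vertex neither attach to $\cA$ nor create a loop. Then
\[
vP_x(F_u)=f_u\big(1+O(q_d+E_x|e_l|)\big).
\]
Given $F_u$, the later nodes do neither with probability $1-O(q_d)$. Summing over $l$ gives \eqref{E.Single}.

The type $\dagger$ requires one of three things.
\begin{itemize}
\item An edge into $\cA$ and a loop. This has probability at most $C(dy/k)(1\wedge d^2/k)$.
\item Two edges into $\cA$, with $d>L$. This has probability at most $C(dy/k)(1\wedge dy/k)$.
\item Three edges into $\cA$, with $d\le L$. This has probability at most $C(dy/k)(1\wedge dy/k)q_L$.
\end{itemize}
Summing over $d$ gives \eqref{E.Dagger}.

For \eqref{E.Double}, fix the positions $l<l'<d$ of the two edges. The probability of type $(u,u',d)$ with these positions, multiplied by $v^2$, equals
\[
f^u_{u'}\,v\,E_x\big[1_{F_u}\big(1+O(q_d+|e_{l'}|)\big)\big].
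\]
Use $|e|\le1/L+Le^2$, $\sum_u1_{F_u}\le1$ and $\sum_{u'}f^u_{u'}\le Cy\le Cv$. The distance of the last display from $f_uf^u_{u'}$, summed over $u$ and $u'$, is then at most
\[
Cy^2(q_L+1/L)+CLyv\,E_x[e_l^2+e_{l'}^2].
\]
Multiply by $ngh(d)/v^2$ and sum over $l<l'<d\le L$. Replacing $g$ by $1$ costs at most $C|g-1|X_x^2/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Fixed}]
Fix an $m$-tuple $\mathbf T$ of finite marked trees, and fix $x_0$. Take $L=1$, the standard choice, and $M$ such that $Mx_0$ is the sum of the marks in $\mathbf T$. Apply Lemma~\ref{L.Compare} with $p=|a-b|$ and $s=0$. By \eqref{E.LLN} and the law of large numbers, $e_l\to0$ in probability for each $x$ and $l$. Also $q_d\to0$ for each $d$, and $g(x)\to1$ in probability. Lemma~\ref{L.Step}, \eqref{E.Tau} and dominated convergence give $\delta_n\to0$.

Suppose that the coupling succeeds and that all roots arrive after $x_0$. Without overflow, the in-components equal the pure forest. With overflow, neither of them equals $\mathbf T$. Hence the probability that the in-components equal $\mathbf T$ is within $mx_0+o(1)$ of $\pi^{\otimes m}(\mathbf T)$. Let $x_0\downarrow0$. In-components are finite, so $1-\Delta(n,m)$ is the sum over finite $\mathbf T$ of the smaller of these two probabilities. Dominated convergence gives the limit.

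Since $\chi$ is unbounded, the limit is zero exactly when $\cT^*$ does not explode. After $j$ births, the birth rate of $\cT^*$ is within constant factors of $D+D_1^*+\dots+D_j^*$, where the $D_i^*$ are i.i.d. So explosion occurs, up to a null set, exactly when $\sum_j(1+D_1^*+\dots+D_j^*)^{-1}<\infty$. The same series governs the Markov branching process with offspring generating function $F(s)=sE[s^{D^*}]$. By \cite[Chapter V, Theorem 9.1]{Har}, that process is non-explosive if and only if $\int^1ds/(s-F(s))$ diverges at $1$.
\end{proof}

\subsection{The coupling for growing samples}

From now on Assumptions~\ref{A.1} and~\ref{A.2} hold. Then $\bar f<\lambda$, since $\lambda=\bar f+f(1)$ for affine $f$. Let $\zeta_k(t)$ be the degree process of a node started at degree $k$. Comparison with a linear birth process gives, for every $\theta>\bar f$,
\begin{equation}\label{E.Moment}
\|\zeta_k(t)\|_2\le Cke^{\theta t},\qquad\Big\|\int_0^\infty e^{-\theta t}\,d\zeta_k(t)\Big\|_2\le Ck .
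\end{equation}

\begin{lemma}\label{L.Growth}
Let $y^*(t)$, $w^*(t)$ and $Q(t)$ be the number, the total weight and the sum of the squared degrees of the nodes of $\cT^*(t)$. Then $Ey^*(t)\le Ce^{\alpha t}$, and $EQ(t)\le Ce^{\alpha't}$ for some $\alpha'\in(\alpha,2\alpha)$. Almost surely, $e^{-2\alpha t}Q(t)\to0$ and $e^{-\alpha t}w^*(t)\to\cW>0$. Moreover, $E\cW<\infty$.
\end{lemma}

\begin{proof}
Since $h\le\mu h^*$, we may give the root a mark with law $h^*$. Then $\cT^*$ is a general branching process with Malthusian rate $\alpha$. By renewal theory, its mean number of vertices is $O(e^{\alpha t})$. Convolving with \eqref{E.Moment}, for some $\theta<\alpha$, gives the two bounds on the means. The a.s.\ statement for $Q$ follows from monotonicity and the Borel--Cantelli lemma.

Let $S$ be the sum of $D^*$ independent copies of $\int e^{-\alpha t}\xi_f(dt)$. By \eqref{E.Moment},
\[
E[S\log^+S]\le E[S\log D^*+S^2/D^*]\le CE[D^*(1+\log D^*)]<\infty .
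\]
Nerman's results now give $\cW>0$, and Fatou's lemma gives $E\cW<\infty$.
\end{proof}

Put $\gamma=\alpha/\lambda=1/(2\eta)$. Fix $K\ge1$, assume that $m\le Kn^\eta$, and choose
\[
x_0=n^{-\eta}/K,\qquad M=x_0^{-\gamma}=K^\gamma\sqrt n,\qquad L=\lceil\log n\rceil .
\]
Constants may depend on $K$, except for $C_0$ below. By \eqref{E.Predictor}, the age of the $i$th pure tree at time $x$ is $\lambda^{-1}\log(x/U_i)+o(1)$, uniformly. Let $X^{(i)}$ be the supremum over $x\le1$ of its number of nodes divided by $x$. Summing the first bound of Lemma~\ref{L.Growth} over unit intervals of age, and using $\alpha>\lambda$, we get
\begin{equation}\label{E.Xi}
E[X^{(i)}\mid U_i,\hat W]\le CU_i^{-\gamma},\qquad E[X^{(i)};U_i>x_0\mid\hat W]\le Cx_0M ,
\end{equation}
with $C$ independent of $K$ for large $n$. Let $\cO$ be the event that $\min_{i\le m}U_i\le x_0$ or $\sum_iX^{(i)}>M/2$. Then
\begin{equation}\label{E.Overflow}
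P(\cO)\le C_0\,mn^{-\eta}/K .
\end{equation}

Given the pure forest, let $\Pi$ be a Poisson process with the intensities $b_x(u,u',d)$ computed in that forest. Its total intensity at any time is at most $C(\sum_iX^{(i)})^2/n$. Call a point of $\Pi$ \emph{internal} if $u$ and $u'$ lie in the same tree, and \emph{crossing} otherwise. We realize the ideal graph so that it equals the pure forest until the first point of $\Pi$. That point is its first double birth, unless overflow has occurred.

\begin{lemma}\label{L.Cycles}
\begin{enumerate}
\item[i)] The probability that $\Pi$ has an internal point is $1-(1-(c+o(1))n^{-\eta})^m$.
\item[ii)] The probability that $\Pi$ has a crossing point and $\cO$ fails is at most $C(mn^{-\eta})^2$.
\item[iii)] On $\{\min_{i\le m}U_i>x_0\}$, the sum of the squared degrees in the ideal graph is $o_P(n)$. Off $\cO$ and an event of probability $o(1)$, there is no overflow, and the ideal in-components are all trees if and only if $\Pi$ has no internal point.
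\end{enumerate}
\end{lemma}

\begin{proof}
i) Within one tree, $\sum_{u,u'}f_uf^u_{u'}=(w^*)^2+O(Q)$. Also $\sum_{d\le L}h(d)\binom d2\to\mu(\nu-1)/2$. Suppose that $U_i=sn^{-\eta}$. By Lemma~\ref{L.Growth}, the integrated intensity of the internal points of tree $i$ is a.s.\ asymptotic to
\[
\frac{\nu-1}{2\mu\lambda^2n}\int_{U_i}^1\cW^2\Big(\frac x{U_i}\Big)^{2\gamma}\frac{dx}{x^2}\ \longrightarrow\ c_1\cW^2s^{-1/\eta},
\]
uniformly over predictors. Given $U_i$, the probability of such a point is at most $E[1\wedge C(X^{(i)})^2/n\mid U_i]\le1\wedge Cs^{-\gamma}$, by \eqref{E.Xi}. This bound is integrable in $s$. Hence $n^\eta$ times the probability that tree $i$ has an internal point tends to
\[
\int_0^\infty E\big[1-\exp(-c_1\cW^2s^{-1/\eta})\big]\,ds=c .
\]
The trees are independent given $\hat W$, which proves i).

ii) The crossing points have integrated intensity at most $C\sum_{i\ne j}X^{(i)}X^{(j)}/n$. Apply \eqref{E.Xi}.

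iii) Work on $\{\min_{i\le m}U_i>x_0\}$. By \eqref{E.Xi}, $\sum_iX^{(i)}/\sqrt n$ is tight. So $\Pi$ has $O_P(1)$ points, and their times are bounded away from $0$ in probability. In the pure forest, the sum of the squared degrees has mean at most $Cmx_0^{1-\alpha'/\lambda}=o(n)$. In particular, its largest degree is $o_P(\sqrt n)$.

At a double birth $(u,u',d)$, declare $u$, $u'$ and the $d$ new nodes to be \emph{tainted}. In both processes, the nodes of a vertex born to a tainted node are tainted as well. Let untainted nodes give birth simultaneously in the two processes, and let tainted nodes evolve independently. Until overflow, use $\Pi$ for the double births at pairs of untainted nodes. This is a valid coupling until a point of $\Pi$, or a double birth, involves a node that is already tainted.

Until then, each double birth taints nodes of total degree $o_P(\sqrt n)$. Under single births, the mean total degree of the tainted nodes grows at an exponential rate of at most $C_f(1+\nu)\phi$. Their total degree therefore stays $o_P(\sqrt n)$. So the pairs that contain a tainted node have integrated intensity $o_P(1)$, and with probability $1-o(1)$ the coupling lasts until time $1$.

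This gives the bound on the degrees, and excludes overflow off $\cO$. An untainted node lies in exactly one in-component, that of its pure tree. Hence a double birth puts two edges into one in-component exactly when it is internal.
\end{proof}

A crossing point makes two in-components share a branch. When $m$ is of order $n^\eta$ this is not a rare event. The next lemma shows that it cannot be detected from the isomorphism classes. The \emph{unfolding} of a vertex is defined recursively: it is the tree whose root has the mark of that vertex and has, for each inbound edge, one branch equal to the unfolding of the tail of that edge. An in-component that is a tree equals the unfolding of its root.

\begin{lemma}\label{L.Unfold}
With the standard choice, the law of the unfoldings of the $m$ roots of the ideal graph is within $o(1)$ of $\pi^{\otimes m}$ in total variation.
\end{lemma}

\begin{proof}
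Fix a set $\mathcal B$ of $m$-tuples of trees. Let $\psi_x$ be the probability, given the state at time $x$, that the final unfoldings lie in $\mathcal B$ if there are no further double births. Let $\psi_x^{u,u',d}$ be its value after a double birth at $x$. Since $\psi$ is a martingale under single births,
\[
P(\mathcal B)-\pi^{\otimes m}(\mathcal B)=E\int\sum_{u,u',d}b_x(u,u',d)\big(\psi_x^{u,u',d}-\psi_x\big)\,dx ,
\]
where the integral runs until the end of the record. The integrand is bounded by $CM^2/n\le C$. It suffices to show that it tends to $0$ in probability for fixed $x\in(0,1)$, uniformly in $\mathcal B$.

Let $w\le C\sqrt n$ be the total weight at time $x$. By Lemma~\ref{L.Cycles}(iii), we may assume that the squared degrees sum to $o(n)$. If $w\le\epsilon\sqrt n$, the integrand is $O(\epsilon^2)$, so assume that $w>\epsilon\sqrt n$. Up to $o(1)$ in total variation, the normalized intensities then choose $u$, $u'$ and $d$ independently, with $u$ and $u'$ proportional to weight and $d$ proportional to $h(d)\binom d2$.

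Fix $R$, and consider the births to the existing nodes during $(x,x+R/\sqrt n]$. Describe each by the pair $(u,T)$, where $u$ is the parent and $T$ is the newborn's marked tree at time $1$. Since the squared degrees sum to $o(n)$, the probability that some node gives birth twice is $o(1)$. By Le Cam's inequality, the set of pairs is within $o(1)$ in total variation of a Poisson process with intensity
\[
\frac{R}{\lambda x\sqrt n}\,f_u\,p(T).
\]
Here $p$ is the law of $\cT^*(-\lambda^{-1}\log x)$ with a size-biased root. The final unfoldings are determined by the current state, this set of pairs, the trees of roots yet to arrive, and the progeny of the existing nodes after the interval. The law of that progeny depends only on their degrees.

Up to an error $o(1)$, the effect of the double birth on the unfoldings is to add two pairs $(u,T)$ and $(u',T)$ to this set. The law of $T$ does not depend on $n$ and is absolutely continuous with respect to $p$. Given $T$, the two parents have the same law as the parents of the Poisson points with tree $T$. So the only change is that the number of such points, a Poisson variable with mean at least $c_0R\epsilon p(T)$, is increased by two. The total variation cost is at most $E[1\wedge C(R\epsilon p(T))^{-1/2}]$. Let $n\to\infty$, then $R\to\infty$, then $\epsilon\to0$.
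\end{proof}

Put $n'=\lceil(\mu+2)n\rceil$ and $\omega_j=(W_j-\hat W(j))^2/j^2$, and let
\[
\Sigma_n=E\Big[1_\Omega\sum_{j=k_0}^{n'}\omega_j\Big].
\]

\begin{lemma}\label{L.Error}
We have $\delta_n\le o(mn^{-\eta})+CP(\Omega^c)+CL^2n^{-1/2}\Sigma_n$.
\end{lemma}

\begin{proof}
By \eqref{E.Tau}, $P(\tau<1)\le P(\Omega^c)+Cm/\sqrt n$. In Lemma~\ref{L.Compare}, for single births before $x_1$, take
\[
s=C\Big(|g-1|+\varepsilon_d+\frac{LX_x}n\Big),\qquad
p=Cb_x(u,d)\Big(1(d>L)\frac{dX_x}n+\Big(1\wedge\frac{d^2}{nx}\Big)\Big).
\]
In all other cases take $s=0$ and $p=|a-b|$. Put $\Theta=\int_{x_0}^{\tau\wedge x_1}((g-1)^2+\varepsilon^2)\,dx$.

We have $X\le C\sqrt n$, $q_L\to0$ uniformly, and $E[D^*;D^*>L]\to0$. Also
\[
\sqrt n\int_0^1E\Big[1\wedge\frac{(D^*)^2}{nx}\Big]dx\to0 ,
\]
by dominated convergence with the bound $D^*/\sqrt x$. Finally, $|g-1|/\sqrt n\le(g-1)^2+1/n$. Lemma~\ref{L.Step} therefore gives, with a deterministic $o(1)$,
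\[
\mathsf A\le o(1)\frac X{\sqrt n}+CL^2\sqrt n\,\Theta+C\sqrt n\int_{x_1}^1(1+g)\,dx,\qquad
\mathsf H\le CX\Theta+\frac{CL^2X^3}{n^2}.
\]
The term with $x_1$ has mean $o(n^{-\eta})$. Since $\sqrt{X\Theta}\le X/(L\sqrt n)+L\sqrt n\,\Theta$, we obtain
\[
\delta_n\le o(mn^{-\eta})+2P(\Omega^c)+o(1)\frac{EX}{\sqrt n}+CL^2\sqrt n\,E\Theta .
\]

Now $EX\le E_{\rm ideal}X+M\delta_n$. In the ideal record, $X=0$ if $\min_{i\le m}U_i\le x_0$, and $X\le\sum_iX^{(i)}+M1(\Pi\ne\emptyset)$ otherwise. Given the pure forest, $\Pi$ is nonempty with probability at most $C\sum_iX^{(i)}/\sqrt n$. So \eqref{E.Xi} gives $E_{\rm ideal}X\le Cmn^{-\eta}\sqrt n$. The third term above is thus $o(mn^{-\eta})+o(\delta_n)$.

It remains to show that $E\Theta\le C(\log n+\Sigma_n)/n$. First, $E(g-1)^2\le1/(n(1-x))+m^2/n^2$, which contributes $O(n^{-1}\log n)$. Next, the Lipschitz property of $\hat W$ gives, for $x\le\tau$,
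\[
e_l^2\le C\Big(\omega_{k(x)+l}+\frac{(k(x)-\mu nx)^2}{(nx)^2}+\frac l{nx}\Big).
\]
Since ${\rm Var}\,k(x)\le nxE[D^2]$ and $\sum_llP(D>l)<\infty$, the last two terms also contribute $O(n^{-1}\log n)$. The spacings of the arrival times have mean $1/(n+1)$, and are independent of $(S_j)$ and of the CTBP. As $\omega_j$ is bounded, the first term contributes at most
\[
C\Big(\frac{\Sigma_n}n+P(S_n>(\mu+1)n)+\sum_{l>n}P(D>l)\Big)\le\frac{C(\Sigma_n+1)}n .\qedhere
\]
\end{proof}

\subsection{Predicting the total weight}

For affine $f$, $W_j-\lambda j$ is constant, so $\Sigma_n\le C$ with the standard choice. In this subsection we assume that $\bar f\le\lambda/2$. Let $Z(t)$ and $W(t)$ be the size and the total weight of the CTBP, and let $(\cF_t)$ be its filtration.

Let $\theta\in(\lambda/2,\lambda)$. By \eqref{E.Moment}, $\hat\rho$ is analytic on $\re z>\lambda/2$. Taking the factor $f(1)/(z+f(1))$ out of its series shows that $\hat\rho(z)=O(1/|z|)$ on $\re z\ge\theta$. So this half-plane contains finitely many roots of $\hat\rho=1$. The root $\lambda$ is simple. All other roots have smaller real part, because $|\hat\rho(z)|<\hat\rho(\re z)$ for non-real $z$.

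Choose $\theta$ so that there is no root on the line $\re z=\theta$. Let $\cE$ be the span of the functions $t^le^{zt}$, where $z$ is a root with $\re z>\theta$ and $l$ is less than its multiplicity. The next lemma is an $L^2$ form of the expansion in \cite{IKM}.

\begin{lemma}\label{L.Expansion}
Start the CTBP from one node of degree $k$. There is a random $\Psi\in\cE$, whose coefficients have $L^2$ norm at most $Ck$, such that
\[
\|Z(t)-\Psi(t)\|_2+\|W(t)-\Psi'(t)\|_2\le Cke^{\theta t},\qquad t\ge0 .
\]
For $k=1$ and each root $z$ with $\re z>\theta$, the coefficient of $t^le^{zt}$ with the largest allowed $l$ has nonzero mean.
\end{lemma}

\begin{proof}
Let $k=1$. Put $u(t)=EW(t)$ and $u_0(t)=Ef(\zeta_1(t))$, both extended by zero to $t<0$. Then $u=u_0+u_0*u$. The continuous function $u_0*u$ has Laplace transform $\hat\rho^2/(1-\hat\rho)=O(|z|^{-2})$. Invert this transform and move the contour to $\re z=\theta$. This gives $u=\Phi_0+R$, where $\Phi_0\in\cE$ is the sum of the residues and has nonzero top coefficients, and $|R(t)|\le Ce^{\theta t}$. The last bound also holds for $t<0$, where $R=-\Phi_0$.

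Index the nodes by their Ulam--Harris labels $\mathbf i$, with birth times $\sigma_{\mathbf i}$ and reproduction processes $\xi_{\mathbf i}$. For real $t$, define
\begin{align*}
\Upsilon_{\mathbf i}(t)&=f(1+\xi_{\mathbf i}(t))1(t\ge0)+\int_0^\infty u(t-s)\,\xi_{\mathbf i}(ds)-u(t),\\
\tilde\Upsilon_{\mathbf i}(t)&=\int_0^\infty\Phi_0(t-s)\,\xi_{\mathbf i}(ds)-\Phi_0(t).
\end{align*}
Both have mean zero. For the second this holds because, on the basis of $\cE$,
\[
\int(t-s)^le^{z(t-s)}u_0(s)\,ds=\partial_z^l\big(e^{zt}\hat\rho(z)\big)=t^le^{zt}.
\]
By \eqref{E.Moment}, $\tilde\Upsilon_{\mathbf i}$ is an element of $\cE$ with coefficients in $L^2$. By the same bound and the bound on $R$, $\|\Upsilon_{\mathbf i}(t)-\tilde\Upsilon_{\mathbf i}(t)\|_2\le Ce^{\theta t}$ for all real $t$.

Telescoping gives $W(t)=u(t)+\sum_{\mathbf i}\Upsilon_{\mathbf i}(t-\sigma_{\mathbf i})$. Define $\Phi(t)=\Phi_0(t)+\sum_{\mathbf i}\tilde\Upsilon_{\mathbf i}(t-\sigma_{\mathbf i})$. Terms belonging to different nodes are orthogonal, because one of the two nodes is not an ancestor of the other. Moreover, $E\sum_{\mathbf i}e^{-2\theta\sigma_{\mathbf i}}=(1-\hat\rho(2\theta))^{-1}<\infty$. Hence the coefficients of $\Phi$ converge in $L^2$, $E\Phi=\Phi_0$, and
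\[
\|W(t)1(t\ge0)-\Phi(t)\|_2\le Ce^{\theta t}\qquad\text{for all real }t.
\]

For general $k$, sum these expansions over the children of the initial node, and apply Minkowski's inequality and \eqref{E.Moment}. Finally, let $\Psi$ be the antiderivative of $\Phi$ in $\cE$. The bound for $Z$ follows because $Z(t)-1-\int_0^tW$ is a martingale with second moment at most $Cke^{\lambda t}$.
\end{proof}

By Nerman's results and \eqref{E.Moment}, $e^{-\lambda t}Z(t)$ has an a.s.\ positive limit. This limit is the coefficient of $e^{\lambda t}$ in $\Psi$.

\begin{lemma}\label{L.Predict}
\begin{enumerate}
\item[i)] If $\beta<(3-2\eta)\lambda/4$, then $\delta_n=o(mn^{-\eta})$ with the standard choice.
\item[ii)] If $\beta>\lambda/2$, then $\delta_n=o(1)$ for a choice with $P(\Omega)\to1$ and $\hat W=\hat\Psi'\circ\hat\Psi^{-1}$ on $\Omega$. Here $\theta<\beta$, and the coefficients of $\hat\Psi\in\cE$ converge a.s.\ to those of $\Psi$ as $n\to\infty$.
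\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $j$ nodes present at time $\sigma_j$. Independently, and with probability bounded below, each has a child within unit time whose subtree has size at least $c_0e^{\lambda t}$ at every age $t$. So, off an event of conditional probability $Ce^{-c_0j}$, we have $Z(t)\ge c_0je^{\lambda(t-\sigma_j)}$ for all $t\ge\sigma_j$. Write $\sum_i\omega_i$ as an integral against $dZ$, whose intensity is $W\le2C_fZ$. For $j\le k_0$ this gives
\begin{equation}\label{E.Sigma}
\Sigma_n\le Cne^{-c_0j}+CE\Big[1_\Omega\int_{\sigma_j}^\infty\frac{(W-\hat W(Z))^2}{Z}\,1\big(c_0je^{\lambda(t-\sigma_j)}\le Z\le n'\big)\,dt\Big],
\end{equation}
provided that $\hat W$ is defined on $[j,\infty)$.

i) Choose $\theta\in(\beta,(3-2\eta)\lambda/4)$. Then $\cE$ is spanned by $e^{\lambda t}$, so $\Psi'=\lambda\Psi$. Take $j=\lceil n^\epsilon\rceil$, and apply Lemma~\ref{L.Expansion} to each node present at time $\sigma_j$. Their degrees sum to less than $2j$, so $\|(W-\lambda Z)(\sigma_j+t)\|_2\le Cje^{\theta t}$. By \eqref{E.Sigma}, $\Sigma_n\le Cn^{\epsilon+2\theta/\lambda-1}$. For small $\epsilon$ this exponent is less than $1/2-\eta$. Apply Lemma~\ref{L.Error}.

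ii) Choose $\theta\in(\lambda/2,\beta)$. Put $s=(1-\epsilon)\lambda^{-1}\log k_0$ and $\hat\Psi=E[\Psi\mid\cF_s]$. Its coefficients converge by the martingale convergence theorem. Let $\Omega$ be the event that all of the following hold:
\begin{itemize}
\item $s\le\sigma_{k_0}\le(1+\epsilon)\lambda^{-1}\log k_0$;
\item $\hat\Psi(s)\le k_0$, and $\hat\Psi$ increases to infinity on $[s,\infty)$;
\item $\hat\Psi'\circ\hat\Psi^{-1}$ is $2\lambda$-Lipschitz on $[\hat\Psi(s),\infty)$ and satisfies \eqref{E.Predictor}.
\end{itemize}
Off $\Omega$, put $\hat W(k)=\lambda k$. Both $\Omega$ and $\hat W$ are determined at time $\sigma_{k_0}$. On $[s,\infty)$, the term in $e^{\lambda t}$ dominates the other terms of $\hat\Psi$, $\hat\Psi'$ and $\hat\Psi''$ by a power of $n$. Hence $P(\Omega)\to1$.

By \eqref{E.Moment}, the sum of the squared degrees at time $s$ has mean at most $Ce^{2\theta s}$. By Lemma~\ref{L.Expansion} and the branching property, the conditional variances of $Z(t)$ and $W(t)$ given $\cF_s$ are at most $Ce^{2\lambda(t-s)}$ times that sum. Their conditional means are within $Ce^{\theta t}$ of $\hat\Psi(t)$ and $\hat\Psi'(t)$ in $L^2$. Therefore
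\[
\|Z(t)-\hat\Psi(t)\|_2+\|W(t)-\hat\Psi'(t)\|_2\le Ce^{\lambda(t-s)+\theta s},\qquad t\ge s .
\]
On $\Omega$ we have $k_0e^{-\lambda\sigma_{k_0}}\ge n^{-\epsilon}$, and $|W-\hat W(Z)|\le|W-\hat\Psi'|+2\lambda|Z-\hat\Psi|$ after time $\sigma_{k_0}$. So \eqref{E.Sigma}, with $j=k_0$, gives
\[
\Sigma_n\le Cn^{1+2\epsilon}k_0^{-2(1-\theta/\lambda)(1-\epsilon)} .
\]
Recall that $k_0$ is of order $n^{1-\eta}$. As $\theta\downarrow\lambda/2$ and $\epsilon\downarrow0$, the resulting exponent of $n$ tends to $\eta<1/2$. Apply Lemma~\ref{L.Error}.
\end{proof}

\subsection{Proofs of Theorems~\ref{T.Rate} and~\ref{T.Threshold} and of Proposition~\ref{P.Examples}}

\begin{proof}[Proof of Theorem~\ref{T.Rate}]
It suffices to treat subsequences along which $mn^{-\eta}\to t\in[0,\infty]$. For finite $t$, take $K>t$ and the standard choice. Then $\delta_n+m^2/n=o(mn^{-\eta})$, by Lemma~\ref{L.Predict}(i), or by Lemma~\ref{L.Error} if $f$ is affine. Note that $\Delta$ is at least the probability that some sampled in-component is not a tree.

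Suppose that $t=0$, and work off $\cO$ and on the event that the coupling succeeds. If $\Pi$ is empty, the in-components equal the pure forest. If $\Pi$ is nonempty and has no crossing point, then the first double birth is internal, and some in-component is not a tree. By \eqref{E.Overflow} and Lemma~\ref{L.Cycles}(i),(ii),
\[
|\Delta(n,m)-cmn^{-\eta}|\le(C_0/K+o(1))\,mn^{-\eta}.
\]
Let $K\to\infty$.

Suppose that $0<t<\infty$. By Lemma~\ref{L.Cycles}(i),(iii), the probability that some in-component is not a tree is within $C_0t/K+o(1)$ of $1-e^{-ct}$. Off this event, the in-components equal their unfoldings. Lemma~\ref{L.Unfold} then gives
\[
|\Delta(n,m)-(1-e^{-ct})|\le2C_0t/K+o(1).
\]
Again let $K\to\infty$. The case $t=\infty$ follows from monotonicity in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Threshold}]
If $\beta=\lambda/2$, the claim follows from Theorem~\ref{T.Rate}. Otherwise we use the predictor of Lemma~\ref{L.Predict}(ii). If $m\sim tn^\eta$ along a subsequence, with $0<t<\infty$, then Lemma~\ref{L.Cycles} gives $\liminf\Delta\ge1-e^{-ct}$ along it, as above. By monotonicity, the condition $m=o(n^\eta)$ is necessary. We assume it from now on, and take $K=1$.

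With probability $1-o(1)$, the in-components then equal the pure forest. Given $\hat W$, this forest consists of independent copies of $\cT^*(\chi')$, where $\chi'=\int_U^1\phi$ and $U$ is uniform. Put $\epsilon_n=n^{\beta/\lambda-1}(\log n)^{r-1}$. We must show that its law is within $o(1)$ of $\pi^{\otimes m}$ if and only if $m\epsilon_n^2\to0$.

\emph{Sufficiency.} Put $e(x)=\lambda x\phi(x)-1$. This vanishes for $x\le x_0$. For $x>x_0$, on $\Omega$, it is the value of $(\lambda\hat\Psi-\hat\Psi')/\hat\Psi'$ at $\hat\Psi^{-1}(\mu nx)$. Hence, uniformly in $x$,
\[
|e(x)|+\int_x^1|e(y)|\frac{dy}y=O_P(\epsilon_n)\,x^{\beta/\lambda-1},
\]
and the left side is bounded, by \eqref{E.Predictor}. At the point $\int_x^1\phi$, the ratio of the density of $\chi$ to that of $\chi'$ is $(1+e(x))\exp(-\int_x^1e(y)\,dy/y)$. Since $2\beta/\lambda-2>-1$, the squared Hellinger distance between the two laws is $O_P(\epsilon_n^2)$. For $m$ independent copies it is $O_P(m\epsilon_n^2)$, which proves sufficiency.

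\emph{Necessity.} Suppose that $m\epsilon_n^2$ does not tend to $0$. Passing to a subsequence and decreasing $m$, we may assume that it has a limit in $(0,\infty)$. Let $\cZ$ be the set of roots with real part $\beta$ and multiplicity $r$. Put $t_n=\hat\Psi^{-1}(\mu n)$. For $z\in\cZ$, let $\vartheta_z$ be the term in $t^{r-1}e^{zt}$ of $\hat\Psi$, evaluated at $t_n$ and divided by $\mu n$. Then $|\vartheta_z|/\epsilon_n$ converges in probability to a finite limit. By the last statement of Lemma~\ref{L.Expansion}, this limit is positive with positive probability.

For $0\le t\le\int_{x_0}^1\phi$, we have on $\Omega$
\[
P(\chi'>t\mid\hat W)=\frac{\hat\Psi(t_n-t)}{\hat\Psi(t_n)}=e^{-\lambda t}+\sum_{z\in\cZ}\vartheta_z(e^{-zt}-e^{-\lambda t})+O_P\Big(\frac{\epsilon_n}{\log n}\Big)(1+t)e^{-\beta t}.
\]
Over larger $t$, the left side and the explicit terms on the right have integrals $O(x_0)+o_P(\epsilon_n)$, and $x_0=o(1/m)=o(\epsilon_n)$.

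Fix $d$ with $h(d)>0$. Let $T_l$ be the path with $l$ vertices, all with mark $d$, rooted at one end. The function $P_l(t)=P(\cT^*(t)=T_l)$ has a bounded derivative. Put $\pi_z(l)=z\int_0^\infty e^{-zt}P_l(t)\,dt$, so that $\pi_\lambda(l)=\pi(T_l)$. Integration by parts gives
\begin{equation}\label{E.Shift}
P(\cT^*(\chi')=T_l\mid\hat W)-\pi(T_l)=\sum_{z\in\cZ}\vartheta_z\big(\pi_z(l)-\pi_\lambda(l)\big)+o_P(\epsilon_n).
\end{equation}
The path $T_l$ can only be reached through $T_1,\dots,T_{l-1}$. If $w_i$ is the total weight of $T_i$, then
\[
\pi_z(l)=h(d)\big(df(1)h^*(d)\big)^{l-1}\,z\prod_{i=1}^l(z+w_i)^{-1}.
\]
Let $\ell=|\cZ|+1$. After multiplication by $z^{-1}\prod_{i\le\ell}(z+w_i)$, the functions $\pi_z(1),\dots,\pi_z(\ell)$ become polynomials in $z$ of degrees $\ell-1,\dots,0$. By the Vandermonde determinant, the vectors $(\pi_z(l))_{l\le\ell}$, for $z\in\cZ\cup\{\lambda\}$, are linearly independent. So the vector in \eqref{E.Shift}, multiplied by $\sqrt m$, converges in law along a further subsequence to a vector $V$ with $P(V\ne0)>0$.

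Consider the empirical frequencies of $T_1,\dots,T_\ell$, centered at their $\pi$-probabilities and multiplied by $\sqrt m$. Under $\pi^{\otimes m}$ they converge to a Gaussian vector $G$. In the pure forest, the central limit theorem given $\hat W$ shows that they converge to $G+V$, with $G$ and $V$ independent. The characteristic function of $G$ has no zeros, so these two laws differ. Hence $\Delta$ does not tend to $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.Examples}]
(1) We have $f(k)\le f(1)k$, and Fekete's lemma gives $f(k)\ge\bar fk$. For $\theta>\bar f$, comparison with linear and constant rates gives
\[
\max\{f_*/\theta,\ \bar f/(\theta-\bar f)\}\le\hat\rho(\theta)<\infty .
\]
So Assumption~\ref{A.1} holds and $\lambda\ge2\bar f$.

Put $\rho_k=E\int e^{-\lambda t}d\zeta_k(t)$, so that $\rho_1=1$. By subadditivity, $\zeta_{k+1}$ is stochastically dominated by the sum of independent copies of $\zeta_k$ and $\zeta_1$. Hence $\rho_{k+1}\le\rho_k+1$. Conditioning on the first jump gives
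\[
\lambda\rho_k=f(k)(1+\rho_{k+1}-\rho_k)\le2f(k).
\]
The probability density $p(t)=e^{-\lambda t}Ef(\zeta_1(t))$ has tail $\bar p(t)=e^{-\lambda t}E\rho_{\zeta_1(t)}$. Thus $p_1=p-\lambda\bar p/2\ge0$. Since $e^{\lambda t/2}p_1=-(e^{\lambda t/2}\bar p)'$, we get $\bar p(t)\le e^{-\lambda t/2}$ and $\int e^{\lambda t/2}p_1\le1$.

Suppose that $\hat\rho(\lambda+s)=1$, with $s\ne0$ and $\re s>-\lambda/2$. Then $\int e^{-st}\bar p=(1-\hat\rho(\lambda+s))/s=0$, and so $\int e^{-st}p_1=1$. This is impossible, because $|e^{-st}|<e^{\lambda t/2}$ for $t>0$. Hence $\beta=\lambda/2$.

(2) Here $\hat\rho(z)=(1+\delta)/(z-1)$, so $\lambda=2+\delta$ and $\alpha=1+\nu(1+\delta)$.

(3) Here $\hat\rho(z)=1/z$, so $\lambda=1$ and $\alpha=\nu$. If $D\equiv d$, then $|\cT^*(t)|$ is a Yule process with rate $d$, and $\cW/d$ is a standard exponential variable. Substitute this in the definition of $c$.

(4) If $\bar f=0$, then $f_*/\theta\le\hat\rho(\theta)<\infty$ for all $\theta>0$, so both assumptions hold. In the example, $\hat\rho(z)=(1+(B-1)(1+z)^{-11})/z$. The roots of $\hat\rho=1$ solve $(z-1)(1+z)^{11}=B-1$. Divided by $B^{1/12}$, the solutions of this equation converge to the twelfth roots of unity, so $\beta/\lambda\to\cos(\pi/6)$. Similarly, $(\alpha-2)(1+\alpha)^{11}=2(B-1)$ gives $\alpha/\lambda\to2^{1/12}$. The last assertion holds because, as shown in the proof of Theorem~\ref{T.Threshold}, the in-components are trees with high probability whenever $m=o(n^\eta)$.
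\end{proof}

\end{document}
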